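\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calC}{\mathcal C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}

\begin{document}

\title[The Gorenstein contraction theorem for multiscale differentials]{A direct proof of the Gorenstein contraction theorem for multiscale differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Ranganathan and Wise, proved for one-parameter families by D.~Chen and Q.~Chen, characterizes smoothable multiscale differentials by their descent to Gorenstein contractions. We give a short proof of both directions from textbook facts. The contraction is the Stein factorization of a single meromorphic function, and the assertions about its dualizing sheaf all follow from one application of Hartogs' theorem. The smoothing is written down in one step, using closed $C^\infty$ one-forms. Neither Artin's contractibility criterion nor the smoothing theorem for twisted differentials is assumed.
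\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix nonnegative integers $\mu=(m_1,\ldots,m_n)$ with sum $2g-2$. The stratum $\calH(\mu)$ parametrizes compact connected Riemann surfaces of genus $g$ with $n$ distinct marked points $z_k$ and a holomorphic differential with divisor $\sum m_kz_k$. The limits of such differentials on nodal curves were determined in \cite{BCGGM18} by means of the global residue condition. Ranganathan and Wise proposed that they can also be recognized by contracting the nodal curve to Gorenstein curves. Battistella and Bozlee formulated this as \cite[Conjecture 5.1]{BB24} and settled the hyperelliptic case, and Chen and Chen \cite{CC26} proved it for one-parameter families. Our purpose is to give a simpler proof of their theorem.

We begin with the notation. Let $(X,z_1,\ldots,z_n)$ be a connected pointed nodal curve with normalization $X^\nu$. Let $Q\subset X^\nu$ be the preimage of the nodes, and let $\bar q$ be the point glued to $q\in Q$. Suppose that the components of $X$ are arranged in levels $0,-1,\ldots,-L$, and write $X_i$, $X_{>i}$, $X_{<i}$ for the corresponding subcurves. Let $\eta$ be a meromorphic differential on $X^\nu$ whose divisor outside $Q$ is $\sum m_kz_k$, and put
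\[
\kappa_q=\ord_q\eta+1,\qquad r_q=\Res_q\eta\qquad (q\in Q).
\]
Then $(X,\eta)$ is a \emph{generalized multiscale differential} if three conditions hold: $\kappa_{\bar q}=-\kappa_q$; $\kappa_q>0$ exactly when $q$ is on a higher level than $\bar q$; and $r_{\bar q}=-r_q$ when $\kappa_q=0$. We write $\eta_i$ for $\eta|_{X_i}$, extended by zero to $X_{<i}$.

A \emph{smoothing} of $(X,\eta)$ consists of a proper flat family $\pi\colon\calC\to\Delta$ over a disc, with central fiber $X$, sections $Z_k$ through the $z_k$, and a section $\omega$ of the relative dualizing sheaf $\omega_{\calC}$. The fibers over $t\neq0$ must belong to $\calH(\mu)$, and there must be integers $0=\ell_0<\ell_{-1}<\cdots<\ell_{-L}$ such that $t^{-\ell_i}\omega$ restricts to $\eta_i$ on $X_i$ away from the nodes. The surface $\calC$ has a local equation $uv=t^a$ at each node, so it is normal, and
\begin{equation}
\label{eq:div}
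\divisor(\omega)=\sum_k m_kZ_k+\sum_j\ell_jX_j.
\end{equation}
Algebraic bases are covered by Remark~\ref{rem:algebraic}.

The theorem concerns a \emph{semistable modification} $(\tilde X,\tilde\eta)$ of $(X,\eta)$, as in \cite[Section 1]{CC26}. It is obtained by inserting chains of rational curves, each running strictly downward through the levels, with new levels added if necessary. Chains at the nodes ensure that no node skips a level. Chains at the marked points move each $z_k$ down to a rational \emph{leaf}. On every inserted curve, $\tilde\eta$ has exactly one pole. Finally, a \emph{contraction} of a subcurve is a proper surjection that maps the connected components of the subcurve to distinct points and is an isomorphism over the complement of these points.

\begin{theorem}[{\cite[Conjecture 1.1 and Section 2]{CC26}}]
\label{thm}
{\rm (i)} Let $\tilde\calC$ be a smoothing of $(\tilde X,\tilde\eta)$ with vanishing orders $\tilde\ell_j$, and let $i$ be a level above all leaves. Then there is a contraction $\sigma\colon\tilde\calC\to\calC'$ of $\tilde X_{>i}$ onto a flat family whose central fiber $X'$ is reduced and Gorenstein. The differential $\tilde\eta_i$ descends to a generator of $\omega_{X'}$ at each point of $\sigma(\tilde X_{>i})$, and
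\[
\sigma^*\omega_{\calC'}=\omega_{\tilde\calC}\Big(\sum_{j>i}(\tilde\ell_i-\tilde\ell_j)\tilde X_j\Big).
\]

{\rm (ii)} Assume that for each level $i$ there is a contraction $\tilde X\to X'$ of $\tilde X_{>i}$ to isolated singularities, at which $\tilde\eta_i$ descends to a local section of $\omega_{X'}$. Then $(X,\eta)$ has a smoothing.
\end{theorem}

The proof of (i) in \cite{CC26} has four steps. The contraction is taken from \cite[Proposition 2.6]{S13}, which rests on Artin's criterion \cite{A70}. Descent is proved by a limit of integrals over vanishing cycles. The Gorenstein property is obtained by extending a nowhere vanishing form across a point. Lastly, the formula for $\sigma^*\omega_{\calC'}$ is checked level by level. We keep the idea of the third step and dispense with the other three. Following the classical method of \cite[Section 6.7]{BLR90}, we contract with one meromorphic function. This presents $\calC'$ as a finite cover of $\Delta\times\bbP^1$, where the sheaves in question become vector bundles. A single isomorphism of these bundles then gives descent, the Gorenstein property, and the formula together.

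For (ii), Chen and Chen observe that descent implies the global residue condition, and then quote its sufficiency from \cite[Theorem 1.3]{BCGGM18}. We use the same observation. Since the quoted theorem carries the whole difficulty of (ii), we also prove the sufficiency. Earlier proofs use plumbing or flat surgery \cite[Sections 4 and 5]{BCGGM18}, Berkovich curves \cite{TT20}, or algebraic deformation theory \cite{GHM26}. Our plan, to balance the residues and then glue, is that of \cite[Section 4]{BCGGM18} and \cite{TT20}. In \cite{BCGGM18} the residues are corrected by meromorphic forms. These disturb the normal forms at the nodes and split the multiple zeros, and both effects must be repaired. We correct instead by closed $C^\infty$ forms, which can be prescribed near all of these points, and let the corrected form define the complex structure. This is a familiar way of moving inside a stratum (see \cite{KW22}, and \cite[Section 9]{MW17} for a version with cocycles). Here it leaves nothing to repair and needs no induction on the levels.

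Theorem~\ref{thm} is proved in Section~\ref{sec:proof}. Section~\ref{sec:ex-rem} contains an example and some complements.

\section{Proof of the Theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}~{\rm (i)}]
We drop the tildes and put $Y=X_{>i}$. We may shrink $\Delta$ freely, because a contraction of $Y$ changes nothing over $t\ne0$.

For each irreducible component of $X$ not in $Y$, choose a section of $\pi$ through a point of that component which is not a node. Let $H$ be the sum of these disjoint sections. For $N\geq1$, take stalks at $0$ in the exact sequence
\[
\pi_*\calO(NH)\to\pi_*\calO_H(NH)\to R^1\pi_*\calO((N-1)H)\to R^1\pi_*\calO(NH)\to0.
\]
The stalks of the sheaves $R^1\pi_*\calO(NH)$ are successive quotients of a finitely generated $\bbC\{t\}$-module, so they stabilize. Hence the first arrow is surjective for large $N$. Lifting a generator of $\calO_H(NH)$ gives a meromorphic function $f$ such that $1$ and $f$ generate $\calO(NH)$, that is, a morphism $f\colon\calC\to\bbP^1$ with $f^*(\infty)=NH$. It is constant on an irreducible component of a fiber exactly when that component misses $H$, that is, lies in $Y$. Therefore, in the Stein factorization
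\[
(\pi,f)\colon\ \calC\xrightarrow{\ \sigma\ }\calC'\xrightarrow{\ \phi\ }P=\Delta\times\bbP^1,
\]
the map $\sigma$ is a contraction of $Y$, the surface $\calC'$ is normal, and $\phi$ is finite and surjective.

A normal surface is Cohen--Macaulay and $P$ is smooth, so $\phi$ is flat. Thus $\calC'$ is flat over $\Delta$. Its central fiber $X'$ is generically reduced and flat over $\bbP^1$, hence reduced. Duality for a finite flat map gives
\[
\phi_*\omega_{\calC'}=\mathcal{H}om(\phi_*\calO_{\calC'},\Omega^1_{P/\Delta}).
\]
This is a vector bundle on $P$, and the same formula over $t=0$ shows that $\omega_{\calC'}|_{X'}=\omega_{X'}$.

Now put $s=t^{-\ell_i}\omega$. By \eqref{eq:div}, $\divisor(s)=E-D$, where
\[
E=\sum_km_kZ_k+\sum_{j<i}(\ell_j-\ell_i)X_j,\qquad D=\sum_{j>i}(\ell_i-\ell_j)X_j.
\]
No marked point lies on $Y$ and no node skips level $i$, so $E$ is disjoint from $Y$. Since $E=\divisor(s)$ outside $Y$, we have $E=\sigma^*E'$ for a Cartier divisor $E'$ that misses $\sigma(Y)$. Away from $\sigma(Y)$, multiplication by $s$ identifies $\calO(E')$ with $\omega_{\calC'}$. It therefore identifies the vector bundles $\phi_*\calO(E')$ and $\phi_*\omega_{\calC'}$ outside finitely many points of the smooth surface $P$. By Hartogs' theorem this map and its inverse extend to $P$, and they remain $\phi_*\calO_{\calC'}$-linear by continuity. We obtain an isomorphism
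\[
\calO(E')\xrightarrow{\ \sim\ }\omega_{\calC'},\qquad 1\mapsto s,
\]
on all of $\calC'$. So $\omega_{\calC'}$ and $\omega_{X'}$ are line bundles, the section $s|_{X'}=\eta_i$ generates $\omega_{X'}$ along $\sigma(Y)$, and $\sigma^*\omega_{\calC'}=\calO(E)=\omega_{\calC}(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}~{\rm (ii)}]
By Rosenlicht's description of the dualizing sheaf \cite[Chapter VIII]{AK70}, the residues of a section of $\omega_{X'}$ on the branches through a point add up to zero. This gives the global residue condition
\begin{equation}
\label{eq:grc}
\sum_{q\text{ on }X_i,\ \bar q\text{ on }Y}r_q=0\qquad\text{for each $i$ and each connected component $Y$ of $X_{>i}$,}
\end{equation}
at first for $\tilde X$. It then holds for $X$ too: the inserted chains run downward, so they do not change which components are connected above a given level, and the single pole on an inserted curve has residue zero. From now on we use only \eqref{eq:grc}.

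\smallskip
\emph{Balancing the residues.}
Call $\rho\colon Q\to\bbC$ a \emph{flow} if $\rho(\bar q)=-\rho(q)$ and the values of $\rho$ on each component of $X^\nu$ have sum zero. For each $i$ there is a flow $\rho_i$ with $\rho_i(q)=r_q$ on level $i$ and $\rho_i(q)=0$ below level $i$. Indeed, these values are compatible with antisymmetry, since $r_q=0$ for $\kappa_q>0$ and $r_{\bar q}=-r_q$ for $\kappa_q=0$. They have sum zero on each component of level $i$ by the residue theorem. Inside a connected component $Y$ of $X_{>i}$, carry each amount arriving from level $i$ to one fixed vertex, along a path in the dual graph of $Y$. By \eqref{eq:grc} the amounts cancel there.

Put $\ell_i=-iM$, where $M>0$ is divisible by every nonzero $\kappa_q$, and write $\ell(q)=\ell_i$ for $q$ on level $i$. Since $\rho_i$ vanishes below level $i$,
\[
r_q(t)=t^{-\ell(q)}\sum_it^{\ell_i}\rho_i(q)
\]
is a polynomial with $r_q(0)=r_q$. These polynomials have sum zero on each component of $X^\nu$, and
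\begin{equation}
\label{eq:match}
t^{\ell(q)}r_q(t)=-t^{\ell(\bar q)}r_{\bar q}(t).
\end{equation}

\smallskip
\emph{Deforming the components.}
At each $q$ there is a coordinate $u_q$ in which $\eta=d(u_q^{\kappa_q})+r_q\,du_q/u_q$. To obtain this standard normal form, write $\eta=d(w^{\kappa_q}G(w))+r_q\,dw/w$ in any coordinate $w$, and set $u_q=we^{h(w)}$ with $e^{\kappa_qh}+r_qw^{-\kappa_q}h=G(w)$. This equation has a simple root at $w=0$, so the implicit function theorem solves it.

There are closed complex $C^\infty$ one-forms $\alpha_t$ on $X^\nu\setminus Q$, polynomial in $t$, with $\alpha_0=\eta$ and
\begin{equation}
\label{eq:alpha}
\alpha_t=\eta\ \text{ near each }z_k,\qquad
\alpha_t=\beta_q:=d(u_q^{\kappa_q})+r_q(t)\frac{du_q}{u_q}\ \text{ near each }q,
\end{equation}
on neighborhoods independent of $t$. Indeed, for $b\geq1$ let $c_{q,b}$ be the coefficient of $t^b$ in $r_q(t)$. These numbers have sum zero on each component, so they are the residues of a section $\xi_b$ of $\Omega^1_{X^\nu}(Q)$. Choose a $C^\infty$ function $h_b$ on $X^\nu$ that is a primitive of $\xi_b$ near each $z_k$, and of $\xi_b-c_{q,b}\,du_q/u_q$ near each $q$. Then take $\alpha_t=\eta+\sum_{b=1}^{LM}t^b(\xi_b-dh_b)$.

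Choose $\epsilon>0$ so that the discs $|u_q|\leq2\epsilon$ are disjoint, contain no $z_k$, and lie in the neighborhoods of \eqref{eq:alpha}. Let $S$ be $X^\nu$ minus the discs $|u_q|\leq\epsilon$. By compactness and \eqref{eq:alpha}, for $t$ in a small disc $\Delta$ the form $\alpha_t\wedge\bar\alpha_t$ has no zero on $S^\circ=S\setminus\{z_1,\ldots,z_n\}$. Locally on $S^\circ$ write $\alpha_t=dF_t$, with $F_t$ polynomial in $t$. The maps
\[
(x,t)\longmapsto(F_t(x),t)\in\bbC^2
\]
are local diffeomorphisms, and any two differ locally by $(F,t)\mapsto(F+c(t),t)$ for a polynomial $c$. They thus define a complex structure on $S^\circ\times\Delta$ for which $t$ is holomorphic and $\alpha_t$ is a nowhere vanishing holomorphic relative differential. Over $t=0$ it is the original structure. Where \eqref{eq:alpha} applies, $F_t(x)$ was already holomorphic, so it is the product structure. In particular, it extends to $S\times\Delta$, and $\alpha_t$ has order $m_k$ at $z_k$.

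\smallskip
\emph{Gluing.}
For each node $\{q,\bar q\}$ choose an integer $a>0$ with $a\kappa_q=\ell(\bar q)-\ell(q)$, and shrink $\Delta$ so that $|t|^a<\epsilon^2$. Attach the neck
\[
\{(u_q,u_{\bar q},t)\ :\ u_qu_{\bar q}=t^a,\ \ |u_q|<2\epsilon,\ \ |u_{\bar q}|<2\epsilon,\ \ t\in\Delta\}
\]
to $S\times\Delta$ along the two disjoint collars $\epsilon<|u_q|<2\epsilon$ and $\epsilon<|u_{\bar q}|<2\epsilon$. The result is a proper flat family $\calC\to\Delta$ with central fiber $X$ and all other fibers smooth and connected. On the neck we have $t^{\ell(q)}u_q^{\kappa_q}=t^{\ell(\bar q)}u_{\bar q}^{\kappa_{\bar q}}$ and, as relative differentials, $du_q/u_q=-du_{\bar q}/u_{\bar q}$. With \eqref{eq:match} this gives
\[
t^{\ell(q)}\beta_q=t^{\ell(\bar q)}\beta_{\bar q}.
\]
Viewed from a branch with $\kappa_q\geq0$, this form is a holomorphic multiple of the generator $du_q/u_q$ of $\omega_\calC$. By \eqref{eq:alpha}, these forms on the necks glue with the forms $t^{\ell_i}\alpha_t$ on the levels of $S$ to a section $\omega$ of $\omega_\calC$, and $t^{-\ell_i}\omega$ restricts to $\eta_i$ on $X_i$.

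It remains to see that $\omega$ has no zero on the necks for $t\neq0$. On a branch with $\kappa_q\leq0$, write
\[
\beta_q=\big(\kappa_q+r_q(t)u_q^{-\kappa_q}\big)\,u_q^{\kappa_q-1}du_q.
\]
The first factor is a polynomial in $t$ and $u_q$. At $t=0$ it has no zero on the compact disc $|u_q|\leq2\epsilon$, since $\eta$ has divisor $(\kappa_q-1)q$ there. So it has none for small $t$, and $(\calC,\omega)$ is a smoothing of $(X,\eta)$.
\end{proof}

\section{Examples and Remarks}
\label{sec:ex-rem}

We close with an illustration of the first construction and some comments on the scope of the two arguments.

\begin{example}[A cusp]
Take the curves $y^2=(x^3+t^6)(x^2+1)$ with $\omega=t\,dx/y$. They lie in $\calH(2)$, and the zero is at infinity. The limit has two elliptic components. The upper one appears in the coordinates $x/t^2$ and $y/t^3$. The lower one normalizes $y^2=x^3(x^2+1)$ and has $\ell_{-1}=1$. For $i=-1$ we may take $H$ to be the section at infinity and $f=x$. Then $\calC'$ is the double cover of $P$ given by the original equation, and $s=dx/y$ generates $\omega_{X'}$ at the cusp.
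\end{example}

\begin{remark}[The genus of the singularities]
Some authors require a contraction to preserve the genus of each contracted piece. This holds here. Let $Y_0$ be a connected component of $\tilde X_{>i}$, attached at $b$ nodes and with image $p$. Our construction also contracts $Y_0$ alone, and gives the same germ at $p$. By flatness this contraction preserves $\chi(\calO)$ of the central fiber, which amounts to $\delta(p)-b+1=p_a(Y_0)$.
\end{remark}

\begin{remark}[Algebraic families]
\label{rem:algebraic}
The proof of (i) involves no integration. It applies unchanged over a henselian discrete valuation ring with algebraically closed residue field of any characteristic, with Hartogs' theorem in its algebraic form. It also shows that $\calC'$ is projective, being finite over $P$.

Over a pointed smooth complex curve $(B,0)$, the sections forming $H$ exist on an \'etale neighborhood $B'$ in which $0$ has a single preimage, and the proof applies there. The complement of the diagonal in $B'\times_BB'$ lies over $B\setminus\{0\}$, where $\sigma$ is an isomorphism. Hence the contraction descends to $B$ as an algebraic space.
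\end{remark}

\begin{remark}[The global residue condition]
The proof of (i) does not use \eqref{eq:grc}, and the first paragraph of the proof of (ii) deduces \eqref{eq:grc} from descent. Section~\ref{sec:proof} therefore recovers the necessity as well as the sufficiency of the global residue condition for one-parameter smoothings of holomorphic differentials. Moreover, the choice $\ell_i=-iM$ was made only for convenience. The construction realizes any vanishing orders and positive integer node thicknesses that satisfy $a\kappa_q=\ell(\bar q)-\ell(q)$.
\end{remark}

\begin{remark}[Higher-dimensional bases]
Like \cite{CC26}, we treat one-parameter families only. The restriction enters through the flatness of $\phi$, since a normal variety of dimension at least three need not be Cohen--Macaulay. For contractions over more general bases, see \cite{BB24} in the hyperelliptic case and \cite{NW25} in genus one.
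\end{remark}

\begin{thebibliography}{BCGGM18}

\bibitem[AK70]{AK70}
A.~Altman and S.~Kleiman, \emph{Introduction to Grothendieck duality theory}, Lecture Notes in Math. 146, Springer, 1970.

\bibitem[A70]{A70}
M.~Artin, \emph{Algebraization of formal moduli. II. Existence of modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

\bibitem[BCGGM18]{BCGGM18}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. \textbf{167} (2018), 2347--2416.

\bibitem[BB24]{BB24}
L.~Battistella and S.~Bozlee, \emph{Hyperelliptic Gorenstein curves and logarithmic differentials}, Forum Math. Sigma \textbf{12} (2024); arXiv:2307.03947.

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem[CC26]{CC26}
D.~Chen and Q.~Chen, \emph{Gorenstein contractions of multiscale differentials}, Moduli \textbf{3} (2026), e4; arXiv:2405.20466.

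\bibitem[GHM26]{GHM26}
S.~Grushevsky, D.~Holmes, and M.~M\"oller, \emph{The irreducible components of strata of curves with a differential in positive characteristic}, arXiv:2612.42758.

\bibitem[KW22]{KW22}
J.~Kahn and A.~Wright, \emph{Hodge and Teichm\"uller}, J. Mod. Dyn. \textbf{18} (2022), 149--160.

\bibitem[MW17]{MW17}
M.~Mirzakhani and A.~Wright, \emph{The boundary of an affine invariant submanifold}, Invent. Math. \textbf{209} (2017), 927--984.

\bibitem[NW25]{NW25}
A.~Neff, \emph{Residues and Gorenstein contractions of genus one curves}, with an appendix by A.~Neff and J.~Wise, arXiv:2507.05326.

\bibitem[S13]{S13}
D.~I.~Smyth, \emph{Towards a classification of modular compactifications of $\mathcal M_{g,n}$}, Invent. Math. \textbf{192} (2013), 459--503.

\bibitem[TT20]{TT20}
M.~Temkin and I.~Tyomkin, \emph{Reduction and lifting problem for differential forms on Berkovich curves}, arXiv:2005.01397.

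\end{thebibliography}

\end{document}
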